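# A Baryon to Dark Matter Ratio Independent of the Reheating History from an Affleck-Dine Charge and UV Freeze-in

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Shin and Unwin observed that the reheating temperature $T_{\rm rh}$ cancels between Affleck-Dine baryogenesis and UV freeze-in dark matter. That cancellation requires matter-like reheating and a dimension-five portal, and it leaves $\Omega_{\rm DM}/\Omega_B$ sensitive to the initial conditions of the Affleck-Dine field. We show how to remove these dependences. The Affleck-Dine mechanism generates a large charge other than $B-L$, which is stored in a thermal Bose condensate. The condensate fixes the chemical potential at its thermal mass, $\mu=\kappa T$, so that $B-L$ freezes in at a rate proportional to that of dark matter at every instant. The expansion history and the Affleck-Dine charge then cancel from the ratio. If one operator produces both abundances, its scale cancels too, and an explicit model gives $\Omega_{\rm DM}/\Omega_B\simeq16\,m_\chi/(y\,m_N)$ in terms of one running Yukawa coupling $y$. At a benchmark point the corrections stay at the ten percent level over three decades in the charge and two and a half decades in $T_{\rm rh}$.

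## I. INTRODUCTION

The measured ratio $\Omega_{\rm DM}/\Omega_B\simeq5.36$ [1] compares two abundances that are usually set by unrelated physics. It is especially puzzling when both are produced during reheating, since each then depends on an epoch about which little is known.

Chang, Shin and Unwin [2] found a partial resolution. The Affleck-Dine asymmetry [3] and the yield from dimension-five UV freeze-in [4] are both linear in $T_{\rm rh}$, so their ratio does not depend on it. However, the two linear laws have different origins, and they agree only if the equation of state during reheating is $w=0$. The ratio also retains a coefficient $R_{\rm AD}$ that depends on the initial phase of the field and is estimated in [2] to lie anywhere between $0.01$ and $10$.

Here we make the two production rates proportional at each time. The Affleck-Dine field supplies a charge $X$, distinct from $B-L$, in an amount larger than the thermal particles can carry. The excess condenses and holds $\mu/T$ at a value set by a coupling constant. A feeble operator then converts a small part of this bias into $B-L$.

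The ingredients have a long history.

- The saturation of $\mu$ at the boson mass is standard [5]. Thermal condensates with large charge have been used for electroweak symmetry non-restoration [6] and to end supercooling [7]. Our scalar and fermion content resembles an example in [7].
- Biasing $B-L$ violation with another charge is the idea behind spontaneous baryogenesis [8] and wash-in leptogenesis [9].
- The closest baryogenesis mechanism is lepto-axiogenesis [10], in which a rotating field drives freeze-in through the Weinberg operator. It also has reduced sensitivity to initial conditions, but its dark matter is the axion.
- A bias $\mu\propto T$ appears in [11], with a coefficient that depends on the initial conditions.
- Spontaneous cogenesis [12] and asymmetric freeze-in [13,14] relate two asymmetries. Our dark matter is almost symmetric and never annihilates.
- Refs. [15,16] address the size of the ratio, by relaxation or by matching a chemical potential to the mass of a thermal-size relic. They do not concern UV freeze-in.

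To our knowledge, the use of a condensate to lock baryogenesis to UV freeze-in is new.

Section II derives the general relation. Section III computes the freeze-in rates, and Section IV shows that the condensate fixes $\mu/T$ and does not fragment into Q-balls. Section V gives two models and Section VI concludes.

## II. PARAMETRIC DEPENDENCES OF THE TWO ABUNDANCES

### A. UV freeze-in

Dark matter $\chi$ produced through an operator of dimension $d$ obeys

$$
\dot n_\chi+3Hn_\chi=\gamma_\chi(T)=R_{\rm UV}\frac{T^{2d-4}}{\Lambda^{2d-8}} .\tag{1}
$$

Its final comoving number is $N_\chi=\int a^3\gamma_\chi\,dt$. For any history $a(t),T(t)$ we define the normalized production weight and the associated average,

$$
W(t)=\frac{a^3\gamma_\chi}{N_\chi},\qquad \langle F\rangle=\int F\,W\,dt .\tag{2}
$$

For numerical statements we use a reference family of histories. Before reheating, with a constant inflaton width,

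$$
T\propto a^{-p},\qquad H\propto a^{-4p},\qquad p=\tfrac38(1+w),\tag{3}
$$

and radiation domination begins at $T_{\rm rh}$. For $d=5$, Appendix A gives (see also [17])

$$
Y_\chi=I\,c_{\rm UV}R_{\rm UV}\frac{T_{\rm rh}M_{\rm Pl}}{\Lambda^2},\qquad I=\frac{13-3w}{9-3w},\qquad c_{\rm UV}=\frac{135\sqrt{10}}{2\pi^3g_*^{3/2}} ,\tag{4}
$$

where $M_{\rm Pl}$ is the reduced Planck mass. For general $d$, $Y_\chi\propto T_{\rm rh}^{2d-9}$ when production is dominated near $T_{\rm rh}$.

### B. Affleck-Dine mechanism

In the conventional mechanism a baryon density $n_{\rm AD}$ is created at $H=H_{\rm AD}$, both independent of $T_{\rm rh}$. By reheating it has been diluted to $n_{\rm AD}(H_{\rm rh}/H_{\rm AD})^{2/(1+w)}$. Since $H_{\rm rh}\propto T_{\rm rh}^2$ and $s\propto T_{\rm rh}^3$,

$$
\left.\frac{\Omega_{\rm DM}}{\Omega_B}\right|_{\rm conventional}\propto\frac{T_{\rm rh}^{\,2(d-5)+4w/(1+w)}}{n_{\rm AD}\,\Lambda^{2d-8}} .\tag{5}
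$$

For $d\ge5$ and $w\ge0$, the exponent vanishes only at $(d,w)=(5,0)$, the case of [2].

Suppose instead that the Affleck-Dine field carries a nearly conserved charge $X$, with chemical potential $\mu\ll T$ in the plasma. A feeble operator that changes both $X$ and $B-L$ in the plasma gives, to linear order,

$$
\dot n_{B-L}+3Hn_{B-L}=\frac{\mu}{T}\,\gamma_L(T).\tag{6}
$$

Washout is negligible because $\gamma_L\ll HT^3$. The charge $X$ is later erased by interactions that conserve $B-L$, and sphalerons give $n_B=\frac{28}{79}n_{B-L}$ [18].

### C. Dark matter to baryon ratio

If the operators in (1) and (6) have equal dimension and the bath particles are relativistic, dimensional analysis gives $\gamma_L=C\gamma_\chi$ with constant $C$. If they are the same operator, this holds for any $d$, and $C$ is independent of $\Lambda$. Integrating (6) then yields

$$
\frac{N_{B-L}}{N_\chi}=C\left\langle\frac{\mu}{T}\right\rangle\tag{7}
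$$

for every expansion history. Later entropy production does not affect this ratio.

It remains to make $\mu/T$ a constant of the theory. An uncondensed plasma has $\mu/T\propto n_X/T^3$. A field rotating in a vacuum potential has $\mu=m$ or $\mu\propto n_X^{1/3}$. None of these suffices. A condensate whose mass is thermal, however, has $\mu=\kappa T$. Writing $\langle\mu/T\rangle=\kappa(1+\Delta)$, we obtain the main result,

$$
\boxed{\;\frac{\Omega_{\rm DM}}{\Omega_B}=\frac{79}{28}\,\frac{m_\chi}{C\kappa\,m_N}\,\frac1{1+\Delta}\;}\tag{8}
$$

where $m_N$ is the nucleon mass. Apart from the running of couplings, cosmology enters only through $\Delta$. We now compute $C$ and $\kappa$ and show that $|\Delta|\ll1$ in a wide window.

## III. UV FREEZE-IN FROM A CHARGED PLASMA

### A. Fields and chemical potentials

We add a complex singlet $S$ and an Affleck-Dine field $\Phi$, both with $X=1$. We also add two Dirac SU(2) triplets $\Psi_1,\Psi_2$, with zero hypercharge, lepton number one and $X=\pm\frac12$:

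$$
-\mathcal L\supset\sum_iM_i\bar\Psi_i\Psi_i+\big[(yS+y_\Phi\Phi)\bar\Psi_1\Psi_2+{\rm h.c.}\big]+m_S^2|S|^2+\lambda|S|^4 .\tag{9}
$$

We take $y_\Phi\ll y\ll1$ and $T\gg M_i,\,m_S/y$. Then $g_*=129.75$ and $c_{\rm UV}=4.66\times10^{-3}$. We neglect a portal $|S|^2|\mathcal H|^2$ to the Higgs doublet $\mathcal H$, whose leading effect would be to shift $\kappa$.

The charge enters the plasma through $\Phi\to\Psi_1\bar\Psi_2$, and the chemical potentials are

$$
\mu_{\Psi_1}=-\mu_{\Psi_2}=\frac\mu2,\qquad \mu_{\rm SM}=0 .\tag{10}
$$

This assignment satisfies every Standard Model equilibrium condition. It does not bias the sphalerons, because the triplets are vector-like. It also gives zero hypercharge, zero $B/3-L_\alpha$, and zero for the two numbers $N_{1L}+N_{2R}$ and $N_{1R}+N_{2L}$ conserved by the Yukawa coupling. The susceptibility matrix is positive definite, so the solution is unique. In particular, it does not depend on which Standard Model Yukawa couplings are in equilibrium.

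### B. Separate operators

Consider a contact operator of two Weyl fermions and two scalars with coefficient $1/\Lambda$. Its squared amplitude is $2p_1\!\cdot p_2/\Lambda^2$, where $p_{1,2}$ are the fermion momenta. This equals $s/\Lambda^2$ if both fermions are on the same side of the reaction. Otherwise it equals $|t|/\Lambda^2$, with angular average $s/2\Lambda^2$.

With Maxwell-Boltzmann statistics, the reaction density in the first case is

$$
\gamma_0(\Lambda)=\frac{T}{512\pi^5\Lambda^2}\int_0^\infty ds\,s^{3/2}K_1(\sqrt s/T)=\frac{T^6}{16\pi^5\Lambda^2},\tag{11}
$$

and in the second it is $\gamma_0/2$. Each rate is multiplied by $\exp(\sum\mu_{\rm in}/T)$. Quantum statistics would change the numerical coefficients but not the $T^6$ scaling, since it introduces no new scale.

Let dark matter have any dimension-five portal, as in [2], and let lepton number be violated by

$$
\mathcal L\supset\frac1{2\Lambda_L}\,(e_R\Psi^a_{1R})\,(\mathcal H^Ti\sigma^2\sigma^a\mathcal H)+{\rm h.c.}\tag{12}
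$$

The SU(2) sum gives a factor of 6. Four reactions lower $L$ by two units:

$$
e\Psi_1\to\bar{\mathcal H}\bar{\mathcal H},\qquad \mathcal H\mathcal H\to\bar e\bar\Psi_1,\qquad \Psi_1\mathcal H\to\bar e\bar{\mathcal H},\qquad e\mathcal H\to\bar\Psi_1\bar{\mathcal H}.
$$

Each has density $3\gamma_0(\Lambda_L)$. The factor of one half comes from identical particles in the first two and from the angular average in the last two. By (10), each exceeds its inverse by the fraction $\mu/2T$. The $B-L$ source is therefore $2\cdot12\gamma_0\cdot\mu/2T$, so

$$
\gamma_L=\frac{3T^6}{4\pi^5\Lambda_L^2},\qquad C=\frac{3}{4\pi^5R_{\rm UV}}\frac{\Lambda^2}{\Lambda_L^2}.\tag{13}
$$

### C. A single operator

Alternatively, let $\chi$ be a light Majorana singlet whose left-handed component has $L=-1$ and $X=-\frac12$. These charges forbid a renormalizable coupling to $\ell\mathcal H$ and allow

$$
\mathcal L\supset\frac1\Lambda\,(\chi\Psi^a_{1L})\,(\mathcal H^\dagger\sigma^a\mathcal H)+{\rm h.c.}\tag{14}
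$$

The reaction $\mathcal H\bar{\mathcal H}\to\bar\chi\bar\Psi_1$ has density $6\gamma_0$. The reactions $\Psi_1\mathcal H\to\bar\chi\mathcal H$ and $\Psi_1\bar{\mathcal H}\to\bar\chi\bar{\mathcal H}$ each have density $3\gamma_0e^{\mu/2T}$. The two helicities are thus produced at the rates

$$
\gamma_\pm=6\gamma_0\left(1+e^{\pm\mu/2T}\right).\tag{15}
$$

Each $\bar\chi$ raises the $B-L$ of the plasma by one unit, and each $\chi$ lowers it by one. To first order in $\mu/T$, the sum of the rates is $24\gamma_0$ and their difference is $6\gamma_0\,\mu/T$. Hence

$$
R_{\rm UV}=\frac{3}{2\pi^5},\qquad C=\frac14 .\tag{16}
$$

## IV. THE AFFLECK-DINE CHARGE IN A THERMAL CONDENSATE

### A. Charge generation

A complex scalar contributes $\mu T^2/3$ to the charge density. The six Dirac fermions contribute $6\cdot\frac14\cdot\mu T^2/3$. Once $\mu$ reaches the thermal mass $\kappa T$ of $S$, these particles can hold no more. Anticipating $\kappa=y/\sqrt2$, the critical density and yield are

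$$
n_c=\tfrac56\kappa T^3,\qquad Y_c=\frac{75\,\kappa}{4\pi^2g_*}\simeq0.010\,y .\tag{17}
$$

We need only that the Affleck-Dine stage delivers $q\equiv Y_X/Y_c>1$ to the plasma by the time freeze-in takes place. We take $Y_X>0$; its sign sets the sign of the baryon asymmetry.

For example, let $\Phi$ rotate in a quadratic potential with $m_\Phi\gg\kappa T$. Its charge density is $\epsilon\rho_\Phi/m_\Phi$, where $\epsilon\le1$ contains the initial phase. If $\Phi$ carries a fraction $r$ of a matter-like energy density, then

$$
Y_X=\frac{3\epsilon r\,T_{\rm rh}}{4m_\Phi},\qquad q\simeq240\,\epsilon r\left(\frac{100\,T_{\rm rh}}{m_\Phi}\right)\left(\frac{3\times10^{-3}}{y}\right).\tag{18}
$$

The field may itself reheat the Universe, as in [19], in which case $r=1$. During its decay the plasma has $n_X/\rho_{\rm rad}=5\epsilon/3m_\Phi$. The yield in the plasma is then $5\epsilon T/4m_\Phi$, which exceeds its final value throughout reheating.

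### B. Avoiding Q-ball formation

In a background $u=|S|^2$, the six Dirac fermions have mass $y\sqrt u$. The one-loop potential is

$$
V(u)=m_S^2u+\lambda u^2-12\,T\sum_{n}\int\!\frac{d^3k}{(2\pi)^3}\ln(P^2+y^2u),\tag{19}
$$

where $P^2=(2n+1)^2\pi^2T^2+k^2$. The standard fermionic sum-integrals [20] give

$$
V'(0)=m_S^2+\kappa^2T^2,\qquad \kappa=\frac y{\sqrt2},\qquad V''(0)=2\lambda_T,\tag{20}
$$

where $\lambda_T$ is the $\overline{\rm MS}$ quartic at the scale $\pi e^{-\gamma_E}T$. The thermal mass agrees with [7].

The third derivative of (19) is $-24y^6$ times the sum-integral of $(P^2+y^2u)^{-3}$, so it is negative. Thus $V''$ decreases monotonically, and for $y|S|\gg T$ it approaches twice the running quartic at the scale $y|S|$. It is therefore positive wherever the running quartic is.

The leading renormalization group equations are

$$
\frac{d\lambda}{d\ln Q}=-\frac{3y^4}{4\pi^2},\qquad\frac{d\ln y}{d\ln Q}=-\frac{3\alpha_2}{\pi}.\tag{21}
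$$

With the triplets present, $\alpha_2$ grows slowly with $Q$ and remains perturbative up to $M_{\rm Pl}$. Hence $\int y^4\,d\ln Q\le\pi y^4/12\alpha_2$, with the right side evaluated at the lower limit. The quartic stays positive if

$$
\lambda_T>\frac{y^4}{16\pi\alpha_2}\simeq0.6\,y^4 .\tag{22}
$$

We take $\lambda_T=y^4$. Then $0<V''\le2\lambda_T$, and dropping $m_S$,

$$
\kappa^2T^2\le V'(u)\le\kappa^2T^2+2\lambda_Tu .\tag{23}
$$

Because $V$ is convex in $u$, the ratio $[V(u)-V(0)]/u$ is smallest at the origin. The condition for Q-balls [21] therefore fails, and the homogeneous condensate is stable.

### C. Fixing the chemical potential

The condensate oscillates slowly compared with the gauge interactions of the plasma. It obeys

$$
\ddot S+3H\dot S+\Upsilon(\dot S+i\mu S)+V'(|S|^2)S=0 .\tag{24}
$$

The friction term has this form because it must vanish in chemical equilibrium, where $S\propto e^{-i\mu t}$.

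For $\Upsilon\gg H$ the orbit is circular, with frequency $\omega=\sqrt{V'}$ and charge density $n_0=2\omega|S|^2$. Multiplying (24) by $S^*$ and taking the imaginary part gives $\dot n_0+3Hn_0=-\Upsilon n_0(1-\mu/\omega)$. Equivalently,

$$
\mu=\omega\left[1+\frac1\Upsilon\frac{d\ln(a^3n_0)}{dt}\right].\tag{25}
$$

Now set $z=\omega/\kappa T$ and use $u=n_0/2\omega\le n_X/2\omega$ in (23). This gives $z\ge1$ and

$$
z^3-z\le2\delta,\qquad\delta\equiv\frac{\lambda_Tn_X}{2\kappa^3T^3}=\frac56\,\frac{\lambda_T}{y^2}\,\frac{n_X}{n_c}.\tag{26}
$$

Since $z^3-z\ge2(z-1)$ for $z\ge1$, it follows that

$$
1\le\frac{\omega}{\kappa T}\le1+\delta .\tag{27}
$$

For $\lambda_T=y^4$, the frequency stays close to $\kappa T$ throughout the range $1<n_X/n_c\ll y^{-2}$. Weak coupling is what makes this range wide.

The friction can be estimated from chirality flips induced by the mass $m=y|S|$. In a QED plasma, an axial density $n_5=\mu_5T^2/3$ relaxes at the rate $\Gamma_{\rm flip}=c_f\alpha m^2/T$. Here $c_f\simeq0.24$ from $2\leftrightarrow2$ scattering and $c_f\simeq1.17$ in total [22]. In our case $\mu_5=(\mu-\omega)/2$, and each flip changes $n_5$ by two and transfers one unit of $X$. The six fermions therefore feed the condensate at the rate $\Gamma_{\rm flip}T^2(\mu-\omega)/2$. Equating this with $2\Upsilon|S|^2(\mu-\omega)$, replacing $\alpha$ by $2\alpha_2$ and using the smaller $c_f$, we estimate

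$$
\Upsilon\simeq\tfrac12c_f\alpha_2\,y^2T\simeq4\times10^{-3}\,y^2T .\tag{28}
$$

Let $T_w$ be the temperature at which small $X$-violating terms finally remove the condensate (Appendix B). For any history, averaging (25) and using (27) gives

$$
|\Delta|\le\langle\delta\rangle+\int\frac{zW}{\Upsilon}\,\big|d\ln(a^3n_0)\big|+\int_{T<T_w}W\,dt ,\tag{29}
$$

where the first two terms are restricted to $T>T_w$. For the histories (3) with $d=5$ and $0\le w\le\frac13$, Appendix A reduces this to

$$
|\Delta|\lesssim\frac{55}{26}\frac{\lambda_T}{y^2}\,q+\frac9{13}\,\mathcal N\left(\frac H\Upsilon\right)_{\rm rh}+\frac9{13}\frac{T_w}{T_{\rm rh}} .\tag{30}
$$

Here $\mathcal N$ counts e-folds of condensate growth, and we estimate $\mathcal N\lesssim20$. The estimates of $\Upsilon$ and $\mathcal N$ affect the upper limit on $T_{\rm rh}$, but not the coefficient in (8).

## V. MODELS

### A. Range of validity and constraints

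Take $y=3\times10^{-3}$, $\lambda_T=y^4$, $M_i\simeq2$ TeV, $m_S\simeq10$ GeV and $T_w=2\times10^4$ GeV. Then $(H/\Upsilon)_{\rm rh}\simeq T_{\rm rh}/(2.3\times10^{10}\ {\rm GeV})$. Consider the window

$$
2\le q\le3\times10^3,\qquad 3\times10^5\ {\rm GeV}\le T_{\rm rh}\le10^8\ {\rm GeV},\qquad0\le w\le\tfrac13 .\tag{31}
$$

The three terms of (30) are at most about $6\%$, $6\%$ and $5\%$. The last two peak at opposite ends of the range, so $|\Delta|\lesssim12\%$ throughout.

Two further effects should be noted. The fermion mass changes the rates of Section III at relative order $y^2|S|^2/T^2$, which is of order $\delta$. Also, $y$ in (8) is evaluated near $T_{\rm rh}$. By (21) this leaves a dependence $\Omega_{\rm DM}/\Omega_B\propto T_{\rm rh}^{0.03}$, or about $20\%$ across the window.

By comparison, the conventional ratio (5) changes by a factor of $1500$ over the same range of charge. For $w=\frac13$ it also changes by a factor of about $300$ over the same range of $T_{\rm rh}$.

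A fluctuation in the Affleck-Dine phase changes $q$, which enters only through $\Delta$. The resulting baryon isocurvature is suppressed by a factor of order $\Delta$ relative to the conventional case.

As in [2], we assume that the inflaton has no direct coupling to $\chi$. We also assume that $X$ is violated only in the potential of $\Phi$, by the operators of Section III, and by the small terms of Appendix B. In particular, Planck-suppressed $X$ violation involving $S$ must be small.

### B. Planck-suppressed dark matter portal

Combining (8), (13) and (20), the model with separate operators gives

$$
\frac{\Omega_{\rm DM}}{\Omega_B}=\frac{79\sqrt2\,\pi^5}{21}\,R_{\rm UV}\,\frac{m_\chi}{y\,m_N}\,\frac{\Lambda_L^2}{\Lambda^2}\,\frac1{1+\Delta}.\tag{32}
$$

The dark matter parameters of [2] can be kept. For $\Lambda=M_{\rm Pl}$, $R_{\rm UV}=0.4$, $m_\chi=1$ TeV and $y=10^{-2}$, the observed ratio requires

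$$
\Lambda_L\simeq7\times10^{14}\ {\rm GeV}.\tag{33}
$$

This is close to the scale of lepton number violation suggested by neutrino masses.

The absolute abundance, $m_\chi Y_\chi=4.4\times10^{-10}$ GeV, then fixes $T_{\rm rh}\simeq4\times10^8$ GeV for $w=0$. At this point the second term of (30) is about $2\%$, and the first is about $6\%$ or less for $q\le300$.

### C. Single operator

Combining (8), (16) and (20) gives

$$
\frac{\Omega_{\rm DM}}{\Omega_B}=\frac{79\sqrt2}{7}\,\frac{m_\chi}{y\,m_N}\,\frac1{1+\Delta}\simeq16\,\frac{m_\chi}{y\,m_N}.\tag{34}
$$

The cutoff has dropped out along with the cosmological parameters. The observed ratio becomes the relation $m_\chi\simeq0.32\,y$ GeV.

For $y=3\times10^{-3}$ this is $m_\chi\simeq0.95$ MeV, which is heavy enough to be cold dark matter. For $w=0$, the absolute abundance requires

$$
\Lambda\simeq4\times10^{13}\ {\rm GeV}\left(\frac{T_{\rm rh}}{10^7\ {\rm GeV}}\right)^{1/2}.\tag{35}
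$$

The yield $Y_\chi\simeq5\times10^{-7}$ is far below equilibrium, as assumed. Decays of $\Phi$ and $\Psi_1$ through (14) add relative contributions of order $m_\Phi/M_{\rm Pl}$ and $M_1/T_{\rm rh}$.

The Yukawa coupling $h$ of Appendix B makes $\chi$ unstable by mixing it with a neutrino. Setting the loop factor times its logarithm to one, the mixing angle is $\theta\sim hvM_1/(\Lambda m_\chi)$ with $v=174$ GeV. At $T_{\rm rh}=10^7$ GeV this is $3\times10^{-12}$. The radiative width [23] is

$$
\Gamma(\chi\to\nu\gamma)=1.4\times10^{-22}\sin^22\theta\,\left(\frac{m_\chi}{\rm keV}\right)^5{\rm s}^{-1}.
$$

This gives a partial lifetime of about $3\times10^{29}$ s, above gamma-ray limits of order $10^{28}$ s [24].

## VI. CONCLUSIONS

The cancellation of $T_{\rm rh}$ found in [2] can be extended to a cancellation of the reheating history and of the Affleck-Dine initial conditions. A thermal condensate holds $\mu/T$ fixed, so baryon number and dark matter are produced in a fixed proportion at each instant. The result is Eq. (8), with corrections controlled by (29). When a single operator is responsible, its scale cancels as well.

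The result has limits. The value $5.36$ is not predicted; it becomes a relation among Lagrangian parameters, such as $m_\chi\simeq0.32\,y$ GeV. The cancellation holds in a finite window and up to the running of couplings. The coefficients in (32) and (34) are at leading order and use Maxwell-Boltzmann statistics. Finally, our models need no flat directions, but their scalar masses are unprotected, and we have not constructed a supersymmetric version with gravitino dark matter.

## Appendix A: Production before and after reheating

For $d=5$, $W\,dt\propto a^3T^6H^{-1}d\ln a$. In the histories (3), the coefficient of $d\ln a$ scales as $a^{3-2p}$ before reheating and as $a^{-1}$ afterwards. Its integral, in units of its value at reheating, is

$$
I=1+\frac1{3-2p}=\frac{13-3w}{9-3w}\ge\frac{13}9 .\tag{A1}
$$

This gives (4), and also $W(t_{\rm rh})=H_{\rm rh}/I$. We now evaluate the three terms of (29).

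**Finite charge.** The comoving charge in the plasma never exceeds the total supplied by $\Phi$. We may therefore use $n_X\propto a^{-3}$ as an upper bound, which gives $\delta\propto(aT)^{-3}$. The integrand of $\langle\delta\rangle$ is then proportional to $T^3/H$. It scales as $a^p$ before reheating and as $a^{-1}$ afterwards, so

$$
\langle\delta\rangle\le\frac{1+1/p}{I}\,\delta_{\rm rh}\le\frac{33}{13}\cdot\frac56\,\frac{\lambda_T}{y^2}\,q .\tag{A2}
$$

The maximum occurs at $w=0$. The integral converges at early times even though $\delta$ is large there.

**Finite friction.** Let $\bar z\ge z$ be the root of $\bar z^3-\bar z=2\delta$. It satisfies

$$
\frac{d\ln\bar z}{d\ln\delta}=\frac{\bar z^2-1}{3\bar z^2-1}<\frac13 .
$$

Before reheating $\delta\propto a^{-3+3p}$. Hence $\bar zW/\Upsilon\propto\bar z\,a^3T^5$ grows at least as fast as $a^{2-4p}$, which is non-decreasing for $w\le\frac13$. After reheating it falls as $a^{-2}$. Its maximum is at $T_{\rm rh}$ and equals $(H/\Upsilon)_{\rm rh}/I$ to leading order in $\delta_{\rm rh}$.

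This gives the second term of (30). The number $\mathcal N$ is the total variation of $\ln(a^3n_0)$, with each e-fold weighted by a factor no larger than one.

The condensate grows from the thermal population of soft modes, $n_0\sim\kappa^2T^3$, to $n_0\sim q\kappa T^3$. If all of this growth happened at $T_{\rm rh}$, it would give $\mathcal N\sim\ln(q/\kappa)\simeq14$ at the edge of (31). Earlier growth has less weight, so we adopt $\mathcal N\lesssim20$.

Phase coherence across the horizon is not required. Growth selects modes with $k^2/\omega^2\lesssim H/\Upsilon$, whose gradient energy changes $\mu$ at the order already included.

**Late times.** The weight below $T_w$ is $T_w/(IT_{\rm rh})$. In this period $\mu/\kappa T$ falls from one to zero, which gives the last term of (30). The bare mass is negligible because $m_S\ll\kappa T_w$.

## Appendix B: Removing the charge

The charge $X$ must be erased, and the triplets must decay, before sphalerons freeze out. Both are achieved by

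$$
-\mathcal L\supset A\,S|\mathcal H|^2+b\,S^2+\sum_ih_i\,\bar\ell\,\sigma^a\tilde{\mathcal H}\,\Psi^a_{iR}+{\rm h.c.},\tag{B1}
$$

which conserves $B-L$. We take $M_1\ne M_2$ and couple both triplets to the same lepton flavor, so that no flavor asymmetry is left behind. The numbers below are order-of-magnitude estimates.

The terms $A$ and $b$ damp the condensate at rates of order $A^2/T$ and at most $b^2/(\kappa^2T^2\Upsilon)$. Relative to $H$, these grow as $T^{-3}$ and $T^{-5}$. They are therefore negligible near $T_{\rm rh}$ and erase $X$ exponentially at lower temperatures. Values $A\sim10^{-2}$ GeV and $b\sim10^{-5}\ {\rm GeV}^2$ give $T_w$ of order $10^4$ GeV. Only $T_w$ enters (30), so an uncertainty in these rates can be absorbed into $A$ and $b$.

For a generic relative phase of $A$ and $b$, both components of $S$ mix with the Higgs boson, with angles of about $10^{-4}$ and $10^{-6}$. They decay long before nucleosynthesis.

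For $h_i\simeq3\times10^{-7}$, the triplet widths $\sim h_i^2M_i/8\pi$ exceed the Hubble rate at sphaleron freeze-out by a factor of order $10^2$. The triplets thus return their lepton number to the Standard Model in time.

These couplings reach equilibrium only at $T_h\sim10^3$ GeV. Before that they induce $\mu_\ell/T\lesssim\kappa T_h/T$, a small correction to (10). If neutrino masses come from the Weinberg operator, its rate satisfies $\Gamma/H\lesssim T/(5\times10^{12}\ {\rm GeV})$ [10]. It then generates $Y_{B-L}\lesssim10^{-14}$ per e-fold and causes negligible washout, so Eq. (8) is unaffected.

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] J. H. Chang, C. S. Shin and J. Unwin, arXiv:2506.03269.

[3] I. Affleck and M. Dine, Nucl. Phys. B 249, 361 (1985).

[4] L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120; F. Elahi, C. Kolda and J. Unwin, arXiv:1410.6157.

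[5] H. E. Haber and H. A. Weldon, Phys. Rev. Lett. 46, 1497 (1981); J. I. Kapusta, Phys. Rev. D 24, 426 (1981).

[6] J. H. Chang, M. O. Olea-Romacho and E. H. Tanin, arXiv:2210.05680.

[7] P. Baratella, arXiv:2512.16601.

[8] A. G. Cohen and D. B. Kaplan, Phys. Lett. B 199, 251 (1987); T. Chiba, F. Takahashi and M. Yamaguchi, arXiv:hep-ph/0304102.

[9] V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada, arXiv:2011.09347.

[10] R. T. Co, N. Fernandez, A. Ghalsasi, L. J. Hall and K. Harigaya, arXiv:2006.05687.

[11] E. J. Chun, S. Jyoti Das, M. He, T. H. Jung and J. Sun, arXiv:2406.04180.

[12] J. March-Russell and M. McCullough, arXiv:1106.4319; K. Kamada and M. Yamaguchi, arXiv:1201.2636.

[13] L. J. Hall, J. March-Russell and S. M. West, arXiv:1010.0245.

[14] P. Asadi, M. Moore, D. E. Morrissey and M. Shamma, arXiv:2505.22710.

[15] D. Brzeminski and A. Hook, arXiv:2310.07777; A. Banerjee, D. Brzeminski and A. Hook, arXiv:2410.22412.

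[16] W. Yin, arXiv:2608.26709.

[17] N. Bernal, F. Elahi, C. Maldonado and J. Unwin, arXiv:1909.07992.

[18] J. A. Harvey and M. S. Turner, Phys. Rev. D 42, 3344 (1990).

[19] M. P. Hertzberg and J. Karouby, arXiv:1309.0007.

[20] M. Laine and A. Vuorinen, *Basics of Thermal Field Theory*, arXiv:1701.01554.

[21] S. Coleman, Nucl. Phys. B 262, 263 (1985).

[22] A. Boyarsky, V. Cheianov, O. Ruchayskiy and O. Sobol, arXiv:2007.13691.

[23] P. B. Pal and L. Wolfenstein, Phys. Rev. D 25, 766 (1982).

[24] F. Calore, A. Dekker, P. D. Serpico and T. Siegert, arXiv:2209.06299.
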